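\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HS}{\mathscr{L}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
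\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Small-time large deviations with transport noise]{Small-time large deviations for the Navier--Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Varadhan's small-time large deviation principle (LDP) for the Navier--Stokes equations with transport noise. It holds in the energy norm, in every dimension, for every initial velocity of finite energy and for every Leray--Hopf martingale solution. The domain may be any open set with the no-slip condition, provided that the noise is Lipschitz and tangent to the boundary.

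For Kraichnan noise of regularity $\alpha$ on the torus, we find the exact threshold. The LDP holds if $\alpha\geq1$. If $\alpha<1$, it fails for every non-constant initial velocity and every choice of rate function, although it remains true for passive scalars.

The positive results come from an abstract theorem in which the drift enters only through a growth bound and an energy inequality. Even without transport noise, this theorem removes the monotonicity and noise regularity hypotheses from the small-time LDP for variational SPDEs.
\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes equations with transport noise in dimension $d\geq2$:
\begin{equation}\label{eq:intro}
\left\{
\begin{aligned}
&\ddd u=\big[\nu\Delta u-(u\cdot\nabla)u-\nabla p\big]\dd t+\textstyle\sum_{n\geq1}\big[(b_n\cdot\nabla)u-\nabla\tilde p_n\big]\circ\ddd w^n,\\
&\dv u=0,\qquad u(0)=u_0,
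\end{aligned}
\right.
\end{equation}
where the $b_n$ are divergence-free vector fields and the $w^n$ are independent Brownian motions. The small-time problem asks for an LDP, as $\eps\downarrow0$, for the paths
\[
u^\eps(t)\coloneqq u(\eps t),\qquad t\in[0,1].
\]
For finite-dimensional diffusions, Varadhan \cite{V67} proved such an LDP, with a rate function that depends on the noise alone. Infinite-dimensional versions include \cite{Z00,HR03}. Xu and Zhang \cite{XZ09} treated the 2D Navier--Stokes equations, and their method was carried over to the tamed 3D equations \cite{RZ12}, the primitive equations \cite{DZ18} and general variational SPDEs with locally monotone coefficients \cite{LLX,KM}.

The results for nonlinear SPDEs just mentioned share two restrictions. The noise coefficient has to be \emph{Lipschitz on the state space}, which excludes the noise in \eqref{eq:intro}. Moreover, the equation has to be \emph{well-posed}, which excludes Leray--Hopf solutions for $d\geq3$. Gradient noise is allowed in recent small-noise LDPs \cite{PSZZ,TV24,T25}, but these rely on a fixed viscosity. The path $u^\eps$ has viscosity $\eps\nu$, so the small-time problem is an inviscid limit, and no bound on $\nabla u^\eps$ survives to absorb the derivative in the noise. To the best of our knowledge, the small-time LDP for \eqref{eq:intro} has been open even for $d=2$ and smooth $b_n$.

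In this paper we lift both restrictions. Theorem \ref{th:abstract} shows that the small-time LDP follows from
\begin{enumerate}[label=\textup{\roman*.}]
\item a pathwise energy inequality,
\item a bound on the drift, tested against smooth vectors, that is sublinear in the dissipation,
\item uniqueness of weak solutions for the linear transport equations generated by the noise.
\end{enumerate}
Neither uniqueness nor moment bounds are required of the stochastic equation. We obtain the following results.
\begin{itemize}
\item The LDP holds for all Leray--Hopf solutions of \eqref{eq:intro} on an arbitrary open set, if the noise is Lipschitz and tangent to the boundary (Theorem \ref{th:domain}).
\item For Kraichnan noise of regularity $\alpha>0$ on $\T^d$ and non-constant $u_0$, the LDP holds \textbf{if and only if} $\alpha\geq1$ (Theorem \ref{th:kraichnan}).
\item For variational SPDEs, coercivity, growth and a Lipschitz noise coefficient suffice (Corollary \ref{cor:variational}).
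\end{itemize}

The failure for $\alpha<1$ has no scalar counterpart. Crippa, Luongo and Pappalettera \cite{CLP} proved a zero-noise LDP in the strong topology for scalars transported by Kraichnan noise with $\alpha<\frac12$, and without drift this is a small-time LDP. The difference is caused by the pressure, which lets a transported divergence-free field concentrate in space. Such concentration was observed numerically by Kumar and Weber \cite{KW}. We show that a cascade of vortex sheets concentrates energy at a point at arbitrarily small Cameron--Martin cost.

The proof of Theorem \ref{th:abstract} is a version of the weak convergence approach \cite{BD00}. As in \cite{MSZ21}, a controlled solution is compared with the skeleton driven by the same random control. From \cite{T25} we take the technique of bounding the controlled solution only in probability, and of discarding a vanishing drift on the event where the energy is bounded. Since our solutions need not be functions of the noise, the controls are produced by an entropy argument as in \cite{L12}. Conservation of energy is used to turn weak into strong convergence, as in \cite{CLP}. Its relevance for large deviations of the Navier--Stokes equations, in a different scaling, is the subject of \cite{GHW}.

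\section{Main results}

Let $H$ and $U$ be real separable Hilbert spaces, and let $D$ be a separable normed space, continuously and densely embedded in $H$. The norm and inner product of $H$ carry no subscript. We write $\HS$ for the Hilbert--Schmidt operators from $U$ to $H$. An element $\psi\in L^2(0,1;U)$ is called a \emph{control}, and its norm is $\|\psi\|_{L^2}$. Our path space is
\[
\cE\coloneqq\{z\colon[0,1]\to H\text{ weakly continuous}\},\qquad \|z\|_\cE\coloneqq\sup_{t\in[0,1]}\|z(t)\|.
\]
The supremum may be restricted to rational $t$, so the distance from a process with paths in $\cE$ to a fixed path is a random variable.

\subsection{The abstract case}

We consider It\^o equations of the form
\begin{equation}\label{eq:abstract}
\ddd u=a(t)\dd t+\big(Ku+G(u)\big)\dd W,\qquad u(0)=u_0\in H,
\end{equation}
where $W$ is a $U$-cylindrical Brownian motion on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. The filtration may be larger than that of $W$. The next assumption is in force from now on.

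\begin{assumption}[Noise]\label{ass:noise}
The map $G\colon H\to\HS$ is Lipschitz. The map $K\colon D\to\HS$ is linear and bounded, and $K_h\varphi\coloneqq(K\varphi)h$ satisfies $(K_h\varphi,\varphi)=0$ for all $h\in U$ and $\varphi\in D$.
\end{assumption}

Tested against $\varphi\in D$, the noise coefficient at $z\in H$ becomes
\[
\sigma_\varphi(z)\coloneqq G(z)^*\varphi-(K\varphi)^*z\in U.
\]

\begin{definition}\label{def:energy}
An adapted process $u$ with paths in $\cE$ is an \emph{energy solution} of \eqref{eq:abstract} if there are $\theta\in(0,1)$, a function $0\leq m\in L^1(0,1)$ and a progressive process $q\geq0$ with the following properties.
\begin{enumerate}[label=\textit{(\arabic*)}]
\item For each $\varphi\in D$ there are a non-decreasing function $c_\varphi$ and a progressive process $a_\varphi$ such that $|a_\varphi|\leq c_\varphi(\|u\|)(1+q^\theta)$ a.e.\ and, a.s.\ for all $t\in[0,1]$,
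\begin{equation}\label{eq:weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^ta_\varphi\dd s+\int_0^t(\sigma_\varphi(u),\ddd W)_U.
\end{equation}
\item A.s.\ for all $t\in[0,1]$,
\begin{equation}\label{eq:energy}
\|u(t)\|^2+\int_0^tq\dd s\leq\|u_0\|^2+\int_0^tm\,(1+\|u\|^2)\dd s+2\int_0^t(G(u)^*u,\ddd W)_U.
\end{equation}
\end{enumerate}
\end{definition}

For a control $\psi$, the skeleton equation contains no drift:
\begin{equation}\label{eq:skeleton}
z'=K_\psi z+G(z)\psi,\qquad z(0)=u_0.
\end{equation}
We also need its linear version, with $f\in L^2(0,1;H)$:
\begin{equation}\label{eq:linear}
z'=K_\psi z+f.
\end{equation}

\begin{definition}\label{def:regular}
A \emph{weak solution} of \eqref{eq:linear} on a closed subinterval of $[0,1]$ is a weakly continuous $H$-valued function $z$ such that, for every $\varphi\in D$, the function $(z,\varphi)$ is absolutely continuous with derivative $-(z,K_\psi\varphi)+(f,\varphi)$. For \eqref{eq:skeleton} we take $f=G(z)\psi$.

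The control $\psi$ is \emph{regular} if every weak solution with $f=0$ that vanishes at one endpoint of its interval vanishes identically.
\end{definition}

\begin{definition}\label{def:LDP}
Let $\cX$ be a metric space and let $J\colon\cX\to[0,\infty]$. Maps $Y^\eps\colon\Omega\to\cX$ satisfy the \emph{large deviation bounds} with $J$ if
\[
-\inf_{\Gamma^\circ}J\leq\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps\in\Gamma)\leq\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps\in\Gamma)\leq-\inf_{\overline\Gamma}J
\]
for every $\Gamma\subset\cX$ such that all the sets $\{Y^\eps\in\Gamma\}$ are events. They satisfy the \emph{LDP} with rate function $J$ if, in addition, the sublevel sets of $J$ are compact.
\end{definition}

\begin{theorem}[Small-time LDP]\label{th:abstract}
Let $u$ be an energy solution of \eqref{eq:abstract} and let $u^\eps=u(\eps\,\cdot)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:lower} If $\psi$ is regular, then \eqref{eq:skeleton} has a unique weak solution $u^\psi$. It belongs to $C([0,1];H)$, and for all $\delta>0$,
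\[
\liminf_{\eps\downarrow0}\eps\log\P(\|u^\eps-u^\psi\|_\cE<\delta)\geq-\tfrac12\|\psi\|_{L^2}^2.
\]
\item\label{it:full} If every control is regular, then $(u^\eps)$ satisfies the LDP on $\cE$ with rate function
\begin{equation}\label{eq:rate}
I(z)=\inf\big\{\tfrac12\|\psi\|_{L^2}^2:u^\psi=z\big\},\qquad\inf\varnothing\coloneqq\infty.
\end{equation}
\end{enumerate}
\end{theorem}

If $u$ has continuous paths, the LDP in \ref{it:full} restricts to the closed subspace $C([0,1];H)$. Applying \ref{it:full} to the sets $\{z:z(1)\in\Gamma\}$ gives Varadhan's formula. With $\mathsf d(\Gamma)\coloneqq\inf\{\|\psi\|_{L^2}:u^\psi(1)\in\Gamma\}$, every Borel set $\Gamma\subset H$ satisfies
\[
-\mathsf d(\Gamma^\circ)^2\leq\liminf_{t\downarrow0}2t\log\P(u(t)\in\Gamma)\leq\limsup_{t\downarrow0}2t\log\P(u(t)\in\Gamma)\leq-\mathsf d(\overline\Gamma)^2.
\]

\begin{corollary}[Variational case]\label{cor:variational}
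Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple with $V$ a separable reflexive Banach space. Let $A\colon[0,1]\times V\to V^*$ be measurable, and suppose that for some $r>1$, $c,C,\beta>0$ and $0\leq f\in L^1(0,1)$,
\[
\langle A(t,v),v\rangle\leq f(t)(1+\|v\|^2)-c\|v\|_V^r,\qquad
\|A(t,v)\|_{V^*}^{r/(r-1)}\leq\big(f(t)+C\|v\|_V^r\big)(1+\|v\|^\beta).
\]
Let $u$ be any solution of $\ddd u=A(t,u)\dd t+G(u)\dd W$, $u(0)=u_0$, with paths in $C([0,1];H)\cap L^r(0,1;V)$. Then $(u^\eps)$ satisfies the LDP on $C([0,1];H)$ with rate function \eqref{eq:rate}, where $K=0$.
\end{corollary}

\begin{proof}
Take $D=V$. By It\^o's formula for $\|u\|^2$ \cite[Th.\ 4.2.5]{LR15}, $u$ is an energy solution with $q=f+c\|u\|_V^r$ and $\theta=1-1/r$. As $K=0$, every control is regular.
\end{proof}

The results of \cite{LLX,KM} require in addition a strong local monotonicity of $A$, a $2$-smooth space $V$, and the bound $\|G(v)\|_{\gamma(U,V)}\leq C(1+\|v\|_V)$. For time-independent $G$, all three can thus be dropped.

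\subsection{The Navier--Stokes case}

Let $d\geq2$ and $\nu>0$. Let $\O$ be an open subset of $\R^d$ or the torus $\T^d=\R^d/(2\pi\Z)^d$. Let $D$ consist of the smooth, compactly supported, divergence-free fields on $\O$, with norm $\|\varphi\|_{H^1}+\|\nabla\varphi\|_{L^\infty}$. Let $H$ be its closure in $L^2(\O;\R^d)$, let $\mathsf P$ be the orthogonal projection onto $H$, and let $U=\ell^2$.

We assume that $\dv b_n=0$ in $\O$ and that $\sum_n|b_n|^2$ is bounded. We put
\[
b_h\coloneqq\textstyle\sum_nh_nb_n,\qquad K_hv\coloneqq\mathsf P(b_h\cdot\nabla v),\qquad h\in\ell^2,\ v\in H^1_0(\O;\R^d).
\]
Then $\|Kv\|_{\HS}\leq C\|\nabla v\|_{L^2}$, and $K$ satisfies Assumption \ref{ass:noise}. To the It\^o form of \eqref{eq:intro} we add a further noise $G(u)\dd W$, with $G$ as in that assumption.

\begin{definition}\label{def:LH}
A \emph{Leray--Hopf solution} is an adapted process $u$ with paths in $\cE\cap L^2(0,1;H^1_0(\O;\R^d))$ that satisfies \eqref{eq:weak} for all $\varphi\in D$, with
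\begin{equation}\label{eq:NSdrift}
a_\varphi=\int_\O(u\otimes u-\nu\nabla u):\nabla\varphi\dd x-\tfrac12(Ku,K\varphi)_{\HS},
\end{equation}
and for which, a.s.\ for all $t\in[0,1]$,
\begin{equation}\label{eq:NSenergy}
\begin{split}
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|_{L^2}^2\dd s\leq\|u_0\|^2&+\int_0^t\big[2(Ku,G(u))_{\HS}+\|G(u)\|_{\HS}^2\big]\dd s\\
&+2\int_0^t(G(u)^*u,\ddd W)_U.
\end{split}
\end{equation}
\end{definition}

The last term in \eqref{eq:NSdrift} is the Stratonovich correction. For $G=0$, \eqref{eq:NSenergy} is Leray's inequality. For $d=2$, the variational solution satisfies \eqref{eq:NSenergy} with equality. In higher dimensions, martingale solutions are constructed by approximation and compactness, cf.\ \cite{FG95,MR05}. Our theorems concern every Leray--Hopf solution, however it was obtained.

\begin{theorem}[LDP on open sets]\label{th:domain}
Let $\O\subset\R^d$ be open. Suppose that $(b_n)$ is the restriction of a bounded Lipschitz map $\R^d\to\ell^2(\mathbb N;\R^d)$, and that the flow of each $b_n$ maps $\O$ onto itself. Then for every $u_0\in H$ and every Leray--Hopf solution $u$, the family $(u^\eps)$ satisfies the LDP on $\cE$ with rate function \eqref{eq:rate}.
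\end{theorem}

On a smooth domain, the flow condition says that the $b_n$ are tangent to $\partial\O$. On an arbitrary open set, it holds if they vanish on $\partial\O$.

Next let $\O=\T^d$ and $\alpha>0$. Let $\cU_\alpha$ be the Hilbert space of real divergence-free fields $v=\sum_{\xi\in\Z^d\setminus\{0\}}\hat v(\xi)\e^{i\xi\cdot x}$ with
\[
\|v\|_{\cU_\alpha}^2\coloneqq\textstyle\sum_\xi|\xi|^{d+2\alpha}|\hat v(\xi)|^2<\infty.
\]
We speak of \emph{Kraichnan noise of regularity $\alpha$} \cite{K68} if $(b_n)$ is an orthonormal basis of $\cU_\alpha$. In this case $\sum_n|b_n|^2$ is bounded, because $\cU_\alpha\hookrightarrow C(\T^d;\R^d)$. We identify $h\in U$ with $b_h\in\cU_\alpha$.

\begin{theorem}[Sharp threshold]\label{th:kraichnan}
Let $u$ be a Leray--Hopf solution on $\T^d$ with Kraichnan noise of regularity $\alpha$ and with $u_0\in H$.
\begin{enumerate}[label=\textup{(\alph*)}]
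\item\label{it:smooth} If $\alpha\geq1$, then $(u^\eps)$ satisfies the LDP on $\cE$ with rate function \eqref{eq:rate}.
\item\label{it:rough} Let $\alpha<1$ and $G=0$, and let $u_0$ be non-constant. Then there is no function $J$ with which $(u^\eps)$ satisfies the large deviation bounds on $\cE$, or even on $L^2(0,1;H)$. Moreover, for every compact set $\mathcal C\subset H$,
\begin{equation}\label{eq:nottight}
\lim_{t\downarrow0}t\log\P(u(t)\notin\mathcal C)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For a scalar one takes $H=L^2(\T^d)$ and $K_v=v\cdot\nabla$. By \cite{DL89}, weak solutions in $L^\infty_tL^2_x$ of the transport equation with a divergence-free velocity in $L^1_tH^1_x$ are unique. Since $\cU_\alpha\hookrightarrow H^1$, every control is regular, and Theorem \ref{th:abstract}\ref{it:full} applies for all $\alpha>0$.
\end{remark}

\begin{remark}
We do not decide whether an LDP holds for $\alpha<1$ in the weak topology of $H$. We also do not treat noise that crosses the boundary.
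\end{remark}

\section{The skeleton equation}

Fix an orthonormal basis $(e_j)_{j\geq1}$ of $H$ whose span is a dense subspace of $D$.

\subsection{Linear problem}

Uniqueness in both directions of time forces the energy equality.

\begin{lemma}\label{lem:linear}
Let $\psi$ be regular and let $f\in L^2(0,1;H)$. For every initial value in $H$, \eqref{eq:linear} has a unique weak solution $z$ on $[0,1]$. It belongs to $C([0,1];H)$ and satisfies
\begin{equation}\label{eq:linbound}
\|z(t)\|\leq\|z(0)\|+\int_0^t\|f\|\dd s.
\end{equation}
If $\tilde z$ is a weak solution with inhomogeneity $\tilde f\in L^2(0,1;H)$, then
\begin{equation}\label{eq:polar}
(z(t),\tilde z(t))=(z(0),\tilde z(0))+\int_0^t\big[(f,\tilde z)+(z,\tilde f)\big]\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. Let $z_N$ solve $z_N'=\pi_N(K_\psi z_N+f)$ with the projected initial value. By Assumption \ref{ass:noise},
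\[
\|z_N(t)\|^2=\|z_N(0)\|^2+2\int_0^t(f,z_N)\dd s,
\]
so $(z_N)$ is bounded in $\cE$. For $N\geq j$ we have $(z_N,e_j)'=-(z_N,K_\psi e_j)+(f,e_j)$, which is bounded in $L^2(0,1)$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $H$ at every time to a weak solution $z$, and
\[
\|z(t)\|^2\leq\|z(0)\|^2+2\int_0^t(f,z)\dd s.
\]
This solution is unique, as $\psi$ is regular.

Now run the same construction backward from time $t$ with the value $z(t)$. It gives a weak solution on $[0,t]$ that satisfies the opposite inequality, and this solution equals $z$ by regularity. Hence equality holds. In particular $\|z\|$ is continuous, so $z\in C([0,1];H)$. The equality implies \eqref{eq:linbound}, and polarization gives \eqref{eq:polar}.
\end{proof}

\subsection{Nonlinear problem}

Let $L_G$ be the Lipschitz constant of $G$.

\begin{lemma}\label{lem:skeleton}
If $\psi$ is regular, then \eqref{eq:skeleton} has a unique weak solution $u^\psi$, and $u^\psi\in C([0,1];H)$.
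\end{lemma}

\begin{proof}
Map $y\in C([0,1];H)$ to the solution of \eqref{eq:linear} with $f=G(y)\psi$ and initial value $u_0$. By \eqref{eq:linbound}, this is a contraction for the norm $\sup_t\exp(-2L_G\int_0^t\|\psi\|_U\dd s)\|y(t)\|$. Every weak solution of \eqref{eq:skeleton} is continuous by Lemma \ref{lem:linear}, and is therefore the fixed point.
\end{proof}

For $z\in\cE$ and a control $\psi$, define the residuals
\begin{align*}
r_0(z,\psi)(t)&\coloneqq\|z(t)\|^2-\|u_0\|^2-2\int_0^t(G(z)\psi,z)\dd s,\\
r_j(z,\psi)(t)&\coloneqq(z(t)-u_0,e_j)-\int_0^t(\sigma_{e_j}(z),\psi)_U\dd s,\qquad j\geq1.
\end{align*}
They all vanish if $\psi$ is regular and $z=u^\psi$. The next result takes the place of parabolic estimates.

\begin{proposition}[Stability]\label{prop:stability}
Let $\psi_k\rightharpoonup\psi$ in $L^2(0,1;U)$, with $\psi$ regular. Let $(z_k)$ be bounded in $\cE$, and suppose that
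\[
\limsup_{k\to\infty}\sup_tr_0(z_k,\psi_k)(t)\leq0,\qquad\lim_{k\to\infty}\sup_t|r_j(z_k,\psi_k)(t)|=0\quad\text{for all }j\geq1.
\]
Then $\|z_k-u^\psi\|_\cE\to0$.
\end{proposition}

\begin{proof}
It suffices to prove convergence along a subsequence of any given subsequence. Put $z=u^\psi$, $f=G(z)\psi$ and $f_k=G(z_k)\psi_k$. We may assume that $f_k\rightharpoonup\bar f$ in $L^2(0,1;H)$. For each $j\geq1$, the functions $(z_k,e_j)-r_j(z_k,\psi_k)$ are bounded in $H^1(0,1)$. We may therefore also assume that there is $\bar z\in\cE$ with $(z_k(t)-\bar z(t),y)\to0$, uniformly for $t\in[0,1]$ and $y$ in compact subsets of $H$.

The operators $(Ke_j)^*$ and $G(z(s))^*$ are compact. By dominated convergence,
\begin{equation}\label{eq:compact}
(Ke_j)^*(z_k-\bar z)\to0\quad\text{and}\quad G(z)^*(z_k-\bar z)\to0\qquad\text{in }L^2(0,1;U).
\end{equation}
Passing to the limit in $r_j$ shows that $\bar z$ is a weak solution of \eqref{eq:linear} with inhomogeneity $\bar f$ and $\bar z(0)=u_0$. We apply \eqref{eq:polar} to $z$ and $\bar z$, and use that $z([0,1])$ is compact. This gives
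\[
(z_k(t),z(t))=\|u_0\|^2+\int_0^t\big[(f_k,z)+(z_k,f)\big]\dd s+o(1).
\]
Here and below $o(1)$ is uniform in $t$, because the integrals are equicontinuous. Together with the assumption on $r_0(z_k,\psi_k)$ and the identity $r_0(z,\psi)=0$, we obtain
\[
\|z_k(t)-z(t)\|^2\leq2\int_0^t(f_k-f,z_k-z)\dd s+o(1).
\]
Write $f_k-f=(G(z_k)-G(z))\psi_k+G(z)(\psi_k-\psi)$. By \eqref{eq:compact}, $G(z)^*(z_k-z)$ converges strongly in $L^2(0,1;U)$, so the second term contributes $o(1)$. Thus
\[
\|z_k(t)-z(t)\|^2\leq2L_G\int_0^t\|\psi_k\|_U\|z_k-z\|^2\dd s+o(1),
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:abstract}}

For $\eps\in(0,1]$, the process $W^\eps(t)\coloneqq\eps^{-1/2}W(\eps t)$ is a cylindrical Brownian motion for the filtration $(\F_{\eps t})$, to which all notions in this section refer. A \emph{tilt at level $\eps$} is a probability measure $\Q\ll\P$ together with a predictable process $\Psi$, lying $\Q$-a.s.\ in $L^2(0,1;U)$, such that
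\[
\tilde W\coloneqq W^\eps-\eps^{-1/2}\int_0^\cdot\Psi\dd s
\]
is a cylindrical Brownian motion under $\Q$. If $\Phi$ is predictable and lies $\P$-a.s.\ in $L^2(0,1;U)$, approximation in probability by elementary processes gives
\begin{equation}\label{eq:shift}
\sqrt\eps\int_0^t(\Phi,\ddd W^\eps)_U=\int_0^t(\Phi,\Psi)_U\dd s+\sqrt\eps\int_0^t(\Phi,\ddd\tilde W)_U\qquad\Q\text{-a.s.}
\end{equation}

The following lemma is a case of Girsanov's theorem under finite entropy. We include the duality proof of \cite{L12}.

\begin{lemma}\label{lem:entropy}
Let $\P(B)>0$ and $\Q=\P(\,\cdot\mid B)$. Then there is a tilt $(\Q,\Psi)$ at level $\eps$ with $\frac12\E_\Q\|\Psi\|_{L^2}^2\leq-\eps\log\P(B)$.
\end{lemma}

\begin{proof}
Put $c=-\eps\log\P(B)$. Let $\Phi$ be a linear combination of processes $\one_F\one_{(s,t]}h$ with $F\in\F_{\eps s}$ and $h\in U$, and set $\Lambda(\Phi)\coloneqq\sqrt\eps\,\E_\Q\int_0^1(\Phi,\ddd W^\eps)_U$. The exponential martingale of $\eps^{-1/2}\Phi$ has $\P$-expectation one, hence $\Q$-expectation at most $1/\P(B)$. Jensen's inequality gives
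\[
\Lambda(\Phi)-\tfrac12\E_\Q\|\Phi\|_{L^2}^2\leq c.
\]
Optimizing over multiples of $\Phi$ yields $\Lambda(\Phi)^2\leq2c\,\E_\Q\|\Phi\|_{L^2}^2$. By the Riesz theorem there is a predictable $\Psi$ with $\E_\Q\|\Psi\|_{L^2}^2\leq2c$ and $\Lambda(\Phi)=\E_\Q\int_0^1(\Phi,\Psi)_U\dd s$.

The last identity says that $(h,\tilde W)_U$ is a continuous $\Q$-martingale for every $h\in U$. Since $\Q\ll\P$, its quadratic variation is $t\|h\|_U^2$. L\'evy's theorem shows that $\tilde W$ is a cylindrical Brownian motion under $\Q$.
\end{proof}

\begin{proposition}\label{prop:tilted}
Let $S$ be a weakly compact set of regular controls and let $\delta>0$. There are $C,\eps_0>0$ such that, for every tilt $(\Q,\Psi)$ at a level $\eps\leq\eps_0$, there is an event $E$ with $\Q(E^c)\leq C\eps$ and
\[
\|u^\eps-u^\Psi\|_\cE<\delta\qquad\text{on }E\cap\{\Psi\in S\}.
\]
\end{proposition}

\begin{proof}
Let $N=\sup_{\psi\in S}\|\psi\|_{L^2}$. Choose $C_G$ with $2|(G(z)h,z)|\leq C_G\|h\|_U(1+\|z\|^2)$, and put
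\[
R\coloneqq(2+\|u_0\|^2)\exp\big(\|m\|_{L^1}+C_GN\big).
\]
There are $n\in\mathbb N$ and $\eta\in(0,1)$ such that, for $\psi\in S$ and $z\in\cE$ with $\|z\|_\cE^2\leq R$,
\begin{equation}\label{eq:implication}
r_0(z,\psi)\leq\eta\ \text{ and }\max_{1\leq j\leq n}|r_j(z,\psi)|\leq\eta\ \text{ on }[0,1]\quad\Longrightarrow\quad\|z-u^\psi\|_\cE<\delta.
\end{equation}
Otherwise, take counterexamples $(z_k,\psi_k)$ for $n=k$ and $\eta=1/k$, and pass to a subsequence with $\psi_k\rightharpoonup\psi\in S$. By Proposition \ref{prop:stability}, both $z_k$ and $u^{\psi_k}$ converge to $u^\psi$, which is a contradiction.

Define the continuous local $\Q$-martingales
\[
M_0\coloneqq2\sqrt\eps\int_0^\cdot(G(u^\eps)^*u^\eps,\ddd\tilde W)_U,\qquad M_j\coloneqq\sqrt\eps\int_0^\cdot(\sigma_{e_j}(u^\eps),\ddd\tilde W)_U,\quad j\geq1.
\]
By \eqref{eq:weak}, \eqref{eq:energy} and \eqref{eq:shift}, outside a $\Q$-null set we have, for all $t$ and $j\geq1$,
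\begin{align}
r_j(u^\eps,\Psi)(t)&=\int_0^{\eps t}a_{e_j}\dd s+M_j(t),\label{eq:resj}\\
r_0(u^\eps,\Psi)(t)+\int_0^{\eps t}q\dd s&\leq\int_0^{\eps t}m\,(1+\|u\|^2)\dd s+M_0(t).\label{eq:res0}
\end{align}
Consider the stopping time
\[
\tau\coloneqq1\wedge\inf\Big\{t:\int_0^t\|\Psi\|_U^2\dd s>N^2\Big\}\wedge\inf\{t:|M_0(t)|\geq1\}.
\]
Gr\"onwall's inequality, applied pathwise to \eqref{eq:res0}, gives
\[
1+\|u^\eps(t)\|^2+\int_0^{\eps t}q\dd s\leq R\qquad\text{for }t\leq\tau.
\]
By Doob's inequality, $\E_\Q\sup_{t\leq\tau}|M_j(t)|^2\leq C_j\eps$ for $j\geq0$, with $C_j$ independent of the tilt. Let $E$ be the event on which \eqref{eq:resj} and \eqref{eq:res0} hold and $\sup_{t\leq\tau}|M_j(t)|\leq\eta/2$ for $0\leq j\leq n$. Then $\Q(E^c)\leq C\eps$.

On $E\cap\{\Psi\in S\}$ we have $\tau=1$. There, using H\"older's inequality,
\[
\int_0^\eps|a_{e_j}|\dd s\leq c_{e_j}(\sqrt R)\big(\eps+\eps^{1-\theta}R^\theta\big),\qquad\int_0^\eps m\,(1+\|u\|^2)\dd s\leq R\int_0^\eps m\dd s.
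\]
For small $\eps$ and $j\leq n$, these bounds are at most $\eta/2$. Now \eqref{eq:implication} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abstract}]
\ref{it:lower}: The claims about $u^\psi$ are Lemma \ref{lem:skeleton}. By Girsanov's theorem there is a tilt $(\Q,\psi)$ at level $\eps$ with
\[
\frac{\ddd\P}{\ddd\Q}=\exp\Big(-\eps^{-1/2}\int_0^1(\psi,\ddd\tilde W)_U-\frac1{2\eps}\|\psi\|_{L^2}^2\Big).
\]
The stochastic integral is non-positive with $\Q$-probability at least $\frac12$. For $B=\{\|u^\eps-u^\psi\|_\cE<\delta\}$ it follows that
\[
\P(B)\geq\big(\Q(B)-\tfrac12\big)\exp\big(-\tfrac1{2\eps}\|\psi\|_{L^2}^2\big).
\]
Proposition \ref{prop:tilted} with $S=\{\psi\}$ shows that $\Q(B)\to1$.

\ref{it:full}: The lower bound follows from \ref{it:lower}. Put $S_c=\{\psi:\frac12\|\psi\|_{L^2}^2\leq c\}$ and $\mathcal C_c=\{u^\psi:\psi\in S_c\}$. By Proposition \ref{prop:stability}, $\mathcal C_c$ is compact. Hence so is $\{I\leq c\}=\bigcap_{c'>c}\mathcal C_{c'}$.

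For the upper bound, suppose that $\eps_k\log\P(u^{\eps_k}\in\Gamma)\to-c>-\infty$ along some sequence $\eps_k\downarrow0$. Let $(\Q_k,\Psi_k)$ be the tilt from Lemma \ref{lem:entropy} for the event $\{u^{\eps_k}\in\Gamma\}$. For $c'>c$, Markov's inequality gives
\[
\liminf_{k\to\infty}\Q_k(\Psi_k\in S_{c'})\geq1-c/c'>0.
\]
Moreover, $u^{\eps_k}\in\Gamma$ holds $\Q_k$-a.s. Proposition \ref{prop:tilted} with $S=S_{c'}$ therefore shows that $\Gamma$ contains paths arbitrarily close to $\mathcal C_{c'}$. By compactness, $\overline\Gamma$ meets $\mathcal C_{c'}$, so $\inf_{\overline\Gamma}I\leq c'$. Letting $c'\downarrow c$ completes the proof.
\end{proof}

\section{LDP results for the Navier--Stokes equations}

Every Leray--Hopf solution is an energy solution, with $q=\nu\|\nabla u\|_{L^2}^2$, $\theta=\frac12$ and constant $m$. Indeed,
\[
|a_\varphi|\leq C_\varphi(\|u\|^2+\|\nabla u\|_{L^2}),\qquad2(Ku,G(u))_{\HS}+\|G(u)\|_{\HS}^2\leq\nu\|\nabla u\|_{L^2}^2+C(1+\|u\|^2).
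\]
To apply Theorem \ref{th:abstract}, it remains to show that controls are regular.

\subsection{Lipschitz noise on open sets}

We argue by duality. Pushing a test field forward by the flow preserves both its compact support and its vanishing divergence. The pressure and the boundary therefore play no role.

\begin{proof}[Proof of Theorem \ref{th:domain}]
The set of all controls is stable under shifting and reversing time. So it suffices to show that a weak solution $z$ of \eqref{eq:linear} on $[0,t_1]$ with $f=0$ and $z(0)=0$ vanishes. Let $v=b_\psi\in L^2(0,1;W^{1,\infty}(\R^d;\R^d))$ and $\Lambda=\int_0^1\|\nabla v\|_{L^\infty}\dd s$.

By the Trotter product formula, the flow of any finite linear combination of the $b_n$ preserves the closed set $\R^d\setminus\O$. Approximate $\psi$ in $L^1(0,1;\ell^2)$ by step functions with finitely supported values. It follows that the flow of $-v$ preserves $\R^d\setminus\O$ in both time directions. Hence it also preserves $\O$.

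Fix $t_0\in(0,t_1]$ and $\varphi\in D$. Let $v_\delta$ be the spatial mollification of $v$ by an even, compactly supported kernel at scale $\delta\leq1$. Let $w=w_\delta$ solve
\[
\partial_tw=v_\delta\cdot\nabla w-w\cdot\nabla v_\delta\quad\text{on }[0,t_0]\times\R^d,\qquad w(t_0)=\varphi.
\]
Then $w$ is smooth in space, and its support is carried by the flow of $-v_\delta$. This flow converges uniformly to that of $-v$. For small $\delta$, the supports therefore stay in a fixed compact subset of $\O$, near which $\dv v_\delta=0$. Since
\[
\partial_t\dv w=v_\delta\cdot\nabla\dv w-w\cdot\nabla\dv v_\delta,
\]
we get $\dv w=0$, so $w(t)\in D$. We integrate along characteristics, using that the flow preserves volume on the support and that $\|\nabla^2v_\delta\|_{L^\infty}\leq C\delta^{-1}\|\nabla v\|_{L^\infty}$. This gives
\[
\|w(t)\|\leq\e^\Lambda\|\varphi\|,\qquad\|\nabla w(t)\|_{L^\infty}\leq C_{\varphi,\Lambda}\,\delta^{-1}.
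\]

The map $t\mapsto w(t)$ is continuous in $D$ and absolutely continuous in $H$, so it can be used as a test function:
\[
(z(t_0),\varphi)=\int_0^{t_0}\!\!\int_\O z\cdot\big[(v_\delta-v)\cdot\nabla w-w\cdot\nabla v_\delta\big]\dd x\dd s.
\]
The function $\delta^{-1}(v_\delta-v)$ is bounded by $C\|\nabla v(s)\|_{L^\infty}$. As the kernel is even, it tends to zero wherever $v(s)$ is differentiable, that is, almost everywhere. By dominated convergence, the first term vanishes as $\delta\downarrow0$. Taking the supremum over $\|\varphi\|\leq1$, we arrive at
\[
\|z(t_0)\|\leq\e^\Lambda\int_0^{t_0}\|\nabla v\|_{L^\infty}\|z\|\dd s.
\]
Gr\"onwall's inequality gives $z=0$.
\end{proof}

\subsection{Kraichnan noise with \texorpdfstring{$\alpha\geq1$}{alpha at least 1}}

Fields in $\cU_1$ need not be Lipschitz. A logarithmic frequency cut-off makes up for this.

\begin{lemma}\label{lem:endpoint}
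Consider Kraichnan noise of any regularity $\alpha>0$. Every control $v$ that belongs to $L^2(0,1;\cU_1)$ is regular.
\end{lemma}

\begin{proof}
Let $z$ be a weak solution of \eqref{eq:linear} with $f=0$. We show that $\|z\|$ is constant. For $N\geq2$ put
\[
\kappa(\xi)\coloneqq\Big(1-\frac{\log(|\xi|\vee1)}{\log N}\Big)_+,\qquad E_N\coloneqq\sum_\xi\kappa(\xi)|\hat z(\xi)|^2.
\]
The weak formulation gives $E_N'=2\re\sum_{\xi,\xi'}\kappa(\xi')B(\xi,\xi')$, where
\[
B(\xi,\xi')\coloneqq i\big(\hat v(\xi'-\xi)\cdot\xi'\big)\,\hat z(\xi)\cdot\overline{\hat z(\xi')}.
\]
Since $\dv v=0$, we have $\hat v(\xi'-\xi)\cdot\xi'=\hat v(\xi'-\xi)\cdot\xi$. Hence $\overline{B(\xi',\xi)}=-B(\xi,\xi')$, and
\[
|E_N'|\leq\sum_{\xi,\xi'}|\kappa(\xi')-\kappa(\xi)|\,(|\xi|\wedge|\xi'|)\,|\hat v(\xi'-\xi)|\,|\hat z(\xi)|\,|\hat z(\xi')|.
\]
For $1\leq s\leq s'$ we have $s\log(s'/s)\leq s'-s$ and $s\log(N/s)\leq N$. Therefore
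\[
|\kappa(\xi')-\kappa(\xi)|\,(|\xi|\wedge|\xi'|)\leq\frac{|\xi'-\xi|\wedge N}{\log N}.
\]
Two applications of the Cauchy--Schwarz inequality yield
\[
|E_N'|\leq\frac{C\|z\|^2}{\log N}\,\|v\|_{\cU_1}\Big(\sum_{\eta\neq0}\frac{(|\eta|\wedge N)^2}{|\eta|^{d+2}}\Big)^{1/2}\leq\frac{C\|z\|^2\|v\|_{\cU_1}}{\sqrt{\log N}}.
\]
Integrate in time and let $N\to\infty$.
\end{proof}

For $\alpha\geq1$ we have $\cU_\alpha\hookrightarrow\cU_1$. Thus Theorem \ref{th:kraichnan}\ref{it:smooth} follows from Theorem \ref{th:abstract}.

\section{Failure of the LDP for rough noise}

In this section $\O=\T^d$, $\alpha\in(0,1)$ and $G=0$. Let $v\in\cU_\alpha$ be smooth. By Lemmas \ref{lem:endpoint} and \ref{lem:linear}, the equation $z'=K_vz$ defines a strongly continuous group $(\e^{tK_v})_{t\in\R}$ of isometries of $H$. These preserve the spatial mean. Taking adjoints in the weak formulation gives
\begin{equation}\label{eq:generator}
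\e^{tK_v}\varphi=\varphi+\int_0^t\e^{sK_v}K_v\varphi\dd s,\qquad\varphi\in D.
\end{equation}
For $R>0$ define
\[
\cG_R\coloneqq\big\{\e^{K_{v_k}}\cdots\e^{K_{v_1}}:k\geq1,\ v_j\in\cU_\alpha\text{ smooth},\ \textstyle\sum_j\|v_j\|_{\cU_\alpha}\leq R\big\}.
\]
The main step is the following.

\begin{proposition}\label{prop:noncompact}
If $u_0\in H$ is non-constant, then for no $R>0$ is $\cG_Ru_0$ relatively compact in $H$.
\end{proposition}

We iterate one building block at smaller and smaller scales, as in self-similar mixing constructions for scalars \cite{ACM19}. Our block shrinks the region that carries the energy, which an incompressible flow cannot do to a scalar.

\subsection{An explicit planar solution}

Identify $\R^2$ with $\mathbb C$, so that $y^\perp=iy$ and $\nabla^\perp=i\nabla$. Write $y=|y|\e^{i\vartheta}$, and let $\partial_\vartheta=y^\perp\cdot\nabla$ act on Cartesian components. Put
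\[
\rho\coloneqq3^{-1/2},\qquad\omega(y)\coloneqq\pi\one_{\{|y|<1\}}-3\pi\one_{\{|y|<\rho\}}.
\]
The rotation $\omega y^\perp$ moves a vortex sheet from the unit circle to the circle of radius $\rho$ in unit time.

\begin{lemma}\label{lem:block}
There are Lipschitz functions $\phi,p\colon[0,1]\times\R^2\to\R$ such that $Y\coloneqq\nabla^\perp\phi$ satisfies
\[
\partial_tY=\omega\,\partial_\vartheta Y+\nabla p,\qquad\phi(1,y)=\phi(0,y/\rho),\qquad\|Y(0)\|_{L^2(\R^2)}^2=\pi,
\]
and
\[
|\phi|+|\partial_t\phi|+|p|\leq C(1+|y|)^{-2},\qquad|Y|+|\partial_\vartheta Y|\leq C(1+|y|)^{-3}.
\]
\end{lemma}

\begin{proof}
For $r>0$ and $c\in\mathbb C$, define the vector fields
\[
\sI_r(c)\coloneqq\bar c\,r^{-2}\,\bar y\,\one_{\{|y|<r\}},\qquad\sO_r(c)\coloneqq c\,r^2\,\bar y^{-3}\,\one_{\{|y|>r\}},\qquad\sS_r(c)\coloneqq\sI_r(c)+\sO_r(c),
\]
and the Lipschitz function
\[
p_r(c)\coloneqq\tfrac12\re(c\,\e^{2i\vartheta})\min\{|y|/r,\,r/|y|\}^2.
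\]
All of them are real-linear in $c$. As $\nabla=2\partial_{\bar y}$ on real functions,
\[
\nabla p_r(c)=\sI_r(c)-\sO_r(c),\qquad\nabla^\perp p_r(ic)=\sS_r(c).
\]
Write $\equiv$ for equality up to a field $\nabla(p_1(c')+p_\rho(c''))$. Then $\sI_r(c)\equiv\sO_r(c)\equiv\frac12\sS_r(c)$ for $r\in\{1,\rho\}$. We also have $\partial_\vartheta\sI_r(c)=\sI_r(ic)$ and $\partial_\vartheta\sO_r(c)=3\,\sO_r(ic)$. Since $\rho^2=\frac13$,
\[
\one_{\{|y|<\rho\}}\sI_1(c)=\tfrac13\sI_\rho(c),\qquad\one_{\{|y|>1\}}\sO_\rho(c)=\tfrac13\sO_1(c).
\]
It follows that
\begin{align*}
\omega\,\partial_\vartheta\sS_1(c)&=\pi\sI_1(ic)-\pi\sI_\rho(ic)\equiv\tfrac\pi2\big[\sS_1(ic)-\sS_\rho(ic)\big],\\
\omega\,\partial_\vartheta\sS_\rho(c)&=-2\pi\sI_\rho(ic)+3\pi\sO_\rho(ic)-\pi\sO_1(ic)\equiv\tfrac\pi2\big[\sS_\rho(ic)-\sS_1(ic)\big].
\end{align*}
The functions $c_\pm(t)=\frac12(1\pm\e^{i\pi t})$ satisfy $c_\pm'=\frac{i\pi}2(c_\pm-c_\mp)$. Take $\phi=p_1(ic_+)+p_\rho(ic_-)$, so that $Y=\sS_1(c_+)+\sS_\rho(c_-)$. Then $\partial_tY\equiv\omega\,\partial_\vartheta Y$, with coefficients $c',c''$ that are smooth in $t$. This defines $p$. Finally, $\phi(0)=p_1(i)$ and $\phi(1)=p_\rho(i)$. The norm and the bounds can be read off from the formulas.
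\end{proof}

\subsection{The cascade}

In dimension $d$ we place the planar solution in a thin tube. Write $x=(y,x')\in\R^2\times\R^{d-2}$. Fix smooth functions $\chi(y)$ and $g(x')$, supported in the unit balls, with $\chi=1$ for $|y|\leq\frac12$ and $\|g\|_{L^2}=1$. If $d=2$, all factors depending on $x'$ are omitted. For $\delta\in(0,\frac14]$ and $L>0$ put
\[
Z_\delta(x)\coloneqq g(x')\,\nabla_y^\perp\big[\chi(y)\phi(0,y/\delta)\big],\qquad Z_{\delta,L}(x)\coloneqq L^{-d/2}Z_\delta(x/L),
\]
with the last $d-2$ components equal to zero. These fields are divergence-free, compactly supported and of mean zero. For small $L$ we regard them as elements of $H$. Let $Z^\circ_\delta$ and $Z^\circ_{\delta,L}$ be the same fields without the factor $\chi$. By Lemma \ref{lem:block},
\begin{equation}\label{eq:cutoff}
\|Z^\circ_{\delta,L}\|_{L^2(\R^d)}=\sqrt\pi,\qquad\|Z_{\delta,L}-Z^\circ_{\delta,L}\|_{L^2(\R^d)}\leq C\delta^2.
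\end{equation}

\begin{lemma}\label{lem:step}
Fix an integer $n\geq\frac d2+1$. Let $\gamma\in(\rho,1)$ and $\mu\coloneqq(\rho/\gamma)^{2/d}$. There are $C,L_*>0$ such that, for all $\delta\in(0,\frac14]$ and $L\in(0,L_*]$, some $T\in\cG_R$ with $R=CL^{1-\alpha}\delta^{-2n}$ satisfies
\[
\|TZ_{\delta,L}-Z_{\gamma\delta,\mu L}\|\leq C\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
In the first two steps we work on $\R^d$ with $L=1$.

\emph{Step 1: narrowing the tube.} Let $\omega_\delta$ be smooth and radial, equal to $\omega$ outside the $\delta$-neighbourhoods of the circles of radii $\rho$ and $1$, with $|\nabla^j\omega_\delta|\leq C_j\delta^{-j}$ for $j\geq0$. Fix $\tilde g\in C_c^\infty(\R^{d-2})$ equal to one on the unit ball. Define
\[
v_1=\tilde g(x')\,\omega_\delta(y/\delta)\,(y^\perp,0),\qquad Z=g\,\nabla_y^\perp\big[\chi\,\phi(t,y/\delta)\big],\qquad\Pi=g\,\chi\,p(t,y/\delta).
\]
The field $v_1$ is smooth, divergence-free and supported in a fixed ball, and $\|v_1\|_{C^n}\leq C\delta^{-2n}$. Moreover, $Z(0)=Z_\delta$ and $Z(1)=Z_{\rho\delta}$.

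The operator $v_1\cdot\nabla$ differentiates only in the angle, so the distribution $v_1\cdot\nabla Z$ is a bounded function. Since $\chi=1$ near the support of $v_1$, Lemma \ref{lem:block} gives
\[
\partial_tZ-v_1\cdot\nabla Z-\nabla\Pi=(f_1+f_2,\,f_3),
\]
where
\begin{align*}
f_1&=g\,\delta^{-1}\big[(\omega-\omega_\delta)\partial_\vartheta Y\big](t,y/\delta),\\
f_2&=g\,\big[\partial_t\phi(t,y/\delta)\nabla^\perp\chi-p(t,y/\delta)\nabla\chi\big],\qquad f_3=-\chi\,p(t,y/\delta)\nabla_{x'}g.
\end{align*}
The function $\omega-\omega_\delta$ is bounded and supported in a set of area $O(\delta)$, so $\|f_1\|_{L^2}\leq C\delta^{1/2}$. The decay of $\partial_t\phi$ and $p$ gives $\|f_2\|_{L^2}\leq C\delta^2$ and $\|f_3\|_{L^2}\leq C\delta$.

\emph{Step 2: shortening the tube.} Let $\lambda=\mu^{-(d-2)/2}$. Let $M$ be the diagonal matrix with entries $\log\lambda$ on $\R^2$ and $\log\mu$ on $\R^{d-2}$. Its trace is zero. The field $\tilde Z(t,x)=Z_{\rho\delta}(\e^{-tM}x)$ is divergence-free, because it has only $y$-components and $y$ is dilated isotropically. For $t\in[0,1]$ it is supported in a fixed ball, and it solves $\partial_t\tilde Z=w\cdot\nabla\tilde Z$ with $w=-Mx$.

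Let $\beta\in C_c^\infty(\R^d)$ equal one near that ball, and put
\[
(v_2)_i=\tfrac1d\textstyle\sum_j\partial_j\big[\beta\,(w_ix_j-w_jx_i)\big].
\]
Then $v_2$ is smooth, compactly supported, divergence-free and independent of $\delta$. It equals $w$ on the ball, so $\partial_t\tilde Z=v_2\cdot\nabla\tilde Z$. From $\mu\gamma=\lambda\rho$ and $\mu^{d/2}\gamma=\rho$ we get
\[
Z^\circ_{\rho\delta}(\e^{-M}x)=(\rho\delta)^{-1}g(x'/\mu)\,Y\big(0,y/(\lambda\rho\delta)\big)=Z^\circ_{\gamma\delta,\mu}(x).
\]
By \eqref{eq:cutoff}, $\|\tilde Z(1)-Z_{\gamma\delta,\mu}\|_{L^2}\leq C\delta^2$.

\emph{Step 3: scaling.} Replace $v_j$ by $v_j^L=Lv_j(\cdot/L)$ and $\Pi$ by $L^{1-d/2}\Pi(\cdot/L)$. Rescale $Z$, $\tilde Z$ and the errors by the $L^2$-isometry $F\mapsto L^{-d/2}F(\cdot/L)$. The equations are preserved, and for $L\leq L_*$ all supports fit into one period cell. The rescaled $Z$ and $\tilde Z$ are then weak solutions of \eqref{eq:linear} on $\T^d$, with inhomogeneities of norm at most $C\delta^{1/2}$ and zero, respectively.

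By \eqref{eq:linbound}, $T=\e^{K_{v_2^L}}\e^{K_{v_1^L}}$ satisfies the stated estimate. The fields $v_j^L$ have mean zero, being divergence-free with compact support in the cell. Interpolation with $s=\frac d2+\alpha\leq n$ gives
\[
\|v_j^L\|_{\cU_\alpha}\leq C\|v_j^L\|_{L^2}^{1-s/n}\|\nabla^nv_j^L\|_{L^2}^{s/n}\leq CL^{1+d/2-s}\|v_j\|_{C^n}\leq CL^{1-\alpha}\delta^{-2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncompact}]
Suppose that $\cG_{2R}u_0$ is relatively compact for some $R>0$.

\emph{Step 1: a concentrating field.} As $\gamma\uparrow1$, we have $\mu\to\rho^{2/d}<1$. Since $\alpha<1$, we can fix $\gamma$ with
\[
\mu^{1-\alpha}\gamma^{-2n}<1.
\]
Put $\delta_k=\gamma^k\delta_0$, $L_k=\mu^kL_0$ and $Z^k=Z_{\delta_k,L_k}$. With $C$ from Lemma \ref{lem:step}, choose $\delta_0$ so small that $C\sum_k\delta_k^{1/2}\leq\frac12$ and, by \eqref{eq:cutoff}, $\|Z^0\|\geq1$. Then choose $L_0\leq L_*$ so small that $C\sum_kL_k^{1-\alpha}\delta_k^{-2n}\leq R$.

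Composing the maps from Lemma \ref{lem:step} gives isometries $T_k\in\cG_R$ with $T_0=\mathrm{id}$ and
\[
\|T_{k+1}^{-1}Z^{k+1}-T_k^{-1}Z^k\|\leq C\delta_k^{1/2}.
\]
Hence $T_k^{-1}Z^k$ converges to some $Z^*\in H$ of mean zero, and $\|Z^*\|\geq\frac12$. The $Z^k$ are bounded in $H$ and their supports shrink to a point, so $Z^k\rightharpoonup0$. Consequently, for $z\in H$,
\begin{equation}\label{eq:orth}
\{T_kz:k\geq0\}\text{ relatively compact}\quad\Longrightarrow\quad(z,Z^*)=\lim_{k\to\infty}(T_kz,Z^k)=0.
\end{equation}

\emph{Step 2: reaching it from $u_0$.} Let $\Theta_a$ denote translation by $a\in\T^d$. Conjugation by $\Theta_a$ preserves each set $\cG_{R'}$. Let $v,w\in\cU_\alpha$ be smooth, and let $|s|\|v\|_{\cU_\alpha}+|t|\|w\|_{\cU_\alpha}\leq R$. For $z=\Theta_{-a'}\e^{-tK_w}\e^{sK_v}\Theta_au_0$ we have $T_kz\in\Theta_{a-a'}\cG_{2R}u_0$. So \eqref{eq:orth} gives
\[
\big(\e^{sK_v}\Theta_au_0,\ \e^{tK_w}\Theta_{a'}Z^*\big)=0\qquad\text{for all }a,a'\in\T^d.
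\]
Choose $\xi,\xi'\neq0$ with $c\coloneqq\hat u_0(\xi)\neq0$ and $c'\coloneqq\widehat{Z^*}(\xi')\neq0$. We complexify $H$, take Fourier coefficients in $a$ and $a'$, and differentiate in $s$ and $t$ at zero using \eqref{eq:generator}. The result is
\[
\big(K_v(c\,\e^{i\xi\cdot x}),\ K_w(c'\e^{i\xi'\cdot x})\big)=0.
\]
By sesquilinearity, this also holds for complex $v$ and $w$.

Let $\zeta\in\Z^d\setminus(\R\xi\cup\R\xi')$. Choose $h\in\R^d$ with $h\cdot(\zeta-\xi)=0$ and $h\cdot\xi=1$, and take $v=h\,\e^{i(\zeta-\xi)\cdot x}$. Then
\[
K_v(c\,\e^{i\xi\cdot x})=i\big(c-|\zeta|^{-2}(c\cdot\zeta)\zeta\big)\e^{i\zeta\cdot x}.
\]
Choosing $w$ in the same way for $\xi'$, we obtain
\[
(c\cdot\overline{c'})\,|\zeta|^2=(c\cdot\zeta)(\overline{c'}\cdot\zeta).
\]
This polynomial identity holds on $\Z^d$ minus two lines, hence on all of $\R^d$. Since $c\cdot\xi=0$, the choice $\zeta=\xi$ gives $c\cdot\overline{c'}=0$. The product of two non-zero linear forms then vanishes identically, which is impossible.
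\end{proof}

\subsection{Proof of Theorem \ref{th:kraichnan}\ref{it:rough}}

Let $T=\e^{K_{v_k}}\cdots\e^{K_{v_1}}\in\cG_R$. Run positive multiples of $v_1,\dots,v_k$ one after another, each with norm $2\sum_j\|v_j\|_{\cU_\alpha}$, so that $T$ is completed at time $\frac12$. Use the zero field afterwards. The resulting control $\psi$ is regular by Lemma \ref{lem:endpoint}, and $\frac12\|\psi\|_{L^2}^2\leq R^2$. Its path $z_T\coloneqq u^\psi$ equals $Tu_0$ on $[\frac12,1]$. By Theorem \ref{th:abstract}\ref{it:lower},
\begin{equation}\label{eq:lowerT}
\liminf_{\eps\downarrow0}\eps\log\P(\|u^\eps-z_T\|_\cE<\delta)\geq-R^2\qquad\text{for all }\delta>0.
\end{equation}

Let $\mathcal C\subset H$ be compact and let $R>0$. Proposition \ref{prop:noncompact} provides $T\in\cG_R$ with $Tu_0\notin\mathcal C$. Then \eqref{eq:lowerT} gives $\liminf_{t\downarrow0}t\log\P(u(t)\notin\mathcal C)\geq-R^2$. Letting $R\downarrow0$ proves \eqref{eq:nottight}.

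The embedding of $\cE$ into $\cX\coloneqq L^2(0,1;H)$ is continuous and injective. Large deviation bounds on $\cE$ therefore imply bounds on $\cX$, with $J$ extended by $\infty$. Suppose that the bounds hold on $\cX$ with some $J$. We construct a closed set that violates the upper bound.

There is $\varphi\in D$ with $\sigma_\varphi(u_0)\neq0$. Otherwise the constant path $u_0$ would solve \eqref{eq:skeleton} for every control, contradicting Proposition \ref{prop:noncompact}. Consider the Borel set
\[
\mathcal S\coloneqq\{z\in\cX:(z(\cdot),\varphi)\in H^1(0,1)\}.
\]

\emph{Step 1: $\P(u^\eps\in\mathcal S)=0$.} Since $(K\varphi)^*$ is compact, $\sigma_\varphi(u(t))$ is norm continuous in $t$. By \eqref{eq:weak}, the continuous semimartingale $(u^\eps,\varphi)$ thus has a.s.\ strictly positive quadratic variation. Functions in $H^1(0,1)$ have quadratic variation zero.

\emph{Step 2: $J=\infty$ outside $\mathcal S$.} For $\beta\in C_c^\infty(0,1)$ with $\|\beta\|_{L^2}=1$, put $\ell_\beta(z)=-\int_0^1(z,\varphi)\beta'\dd t$. By \eqref{eq:weak},
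\[
\ell_\beta(u^\eps)=\int_0^\eps\beta(s/\eps)\,a_\varphi\dd s+\sqrt\eps\int_0^1\beta\,(\sigma_\varphi(u^\eps),\ddd W^\eps)_U.
\]
As $G=0$, \eqref{eq:NSenergy} bounds $\sup_t\|u(t)\|$ and $\int_0^1\|\nabla u\|_{L^2}^2\dd s$ by constants. The first term is therefore at most $C_\beta\sqrt\eps$ in absolute value. The second has quadratic variation at most $C\eps$, with $C$ independent of $\beta$. For $\lambda>0$, the exponential martingale inequality yields
\[
\limsup_{\eps\downarrow0}\eps\log\P(\ell_\beta(u^\eps)>\lambda)\leq-\lambda^2/(2C).
\]
The lower bound for the open set $\{\ell_\beta>\lambda\}$ shows that $J\geq\lambda^2/(2C)$ on this set. So $J(z)<\infty$ implies $\sup_\beta\ell_\beta(z)<\infty$, which means that $z\in\mathcal S$.

\emph{Step 3: the closed set.} By Proposition \ref{prop:noncompact}, there are $\delta>0$ and $T_k\in\cG_1$ such that the paths $z_{T_k}$ have mutual distances at least $3\delta$ in $\cX$. Let $B_k\subset\cX$ be the open ball of radius $\delta$ around $z_{T_k}$. By \eqref{eq:lowerT}, there are $\eps_k\downarrow0$ with $\P(u^{\eps_k}\in B_k)>\e^{-2/\eps_k}$. By Step 1 and inner regularity, there are compact sets $F_k\subset B_k\setminus\mathcal S$ with $\P(u^{\eps_k}\in F_k)\geq\e^{-2/\eps_k}$.

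The sets $F_k$ have mutual distances at least $\delta$, so $F=\bigcup_kF_k$ is closed. By Step 2, $\inf_FJ=\infty$. On the other hand,
\[
\limsup_{\eps\downarrow0}\eps\log\P(u^\eps\in F)\geq-2.
\]
This contradicts the upper bound. \qed

\begin{thebibliography}{99}

\bibitem{ACM19} G.~Alberti, G.~Crippa and A.~L.~Mazzucato, \emph{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem{BD00} A.~Budhiraja and P.~Dupuis, \emph{A variational representation for positive functionals of infinite dimensional Brownian motion}, Probab. Math. Statist. 20 (2000), 39--61.

\bibitem{CLP} G.~Crippa, E.~Luongo and U.~Pappalettera, \emph{Zero-noise selection and large deviations in $L^\infty_tL^p_x$ for the stochastic transport equation beyond DiPerna--Lions}, arXiv:2506.06947.

\bibitem{DL89} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

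\bibitem{DZ18} Z.~Dong and R.~Zhang, \emph{On the small-time asymptotics of 3D stochastic primitive equations}, Math. Methods Appl. Sci. 41 (2018), 6336--6357.

\bibitem{FG95} F.~Flandoli and D.~Gatarek, \emph{Martingale and stationary solutions for stochastic Navier--Stokes equations}, Probab. Theory Related Fields 102 (1995), 367--391.

\bibitem{GHW} B.~Gess, D.~Heydecker and Z.~Wu, \emph{Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality}, arXiv:2311.02223.

\bibitem{HR03} M.~Hino and J.~A.~Ram\'irez, \emph{Small-time Gaussian behavior of symmetric diffusion semigroups}, Ann. Probab. 31 (2003), 1254--1295.

\bibitem{K68} R.~H.~Kraichnan, \emph{Small-scale structure of a scalar field convected by turbulence}, Phys. Fluids 11 (1968), 945--953.

\bibitem{KM} Ankit Kumar and M.~T.~Mohan, \emph{Small time asymptotics for a class of stochastic partial differential equations with fully monotone coefficients forced by multiplicative Gaussian noise}, arXiv:2212.12896.

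\bibitem{KW} Anuj Kumar and F.~Weber, \emph{Mixing and small-scale formation in a passive divergence-free vector field}, arXiv:2605.12883.

\bibitem{L12} C.~L\'eonard, \emph{Girsanov theory under a finite entropy condition}, S\'eminaire de Probabilit\'es XLIV, Lecture Notes in Math. 2046, Springer, 2012, 429--465.

\bibitem{LLX} S.~Li, W.~Liu and Y.~Xie, \emph{Small time asymptotics for SPDEs with locally monotone coefficients}, arXiv:1910.02243.

\bibitem{LR15} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{MSZ21} A.~Matoussi, W.~Sabbagh and T.~Zhang, \emph{Large deviation principles of obstacle problems for quasilinear stochastic PDEs}, Appl. Math. Optim. 83 (2021), 849--879.

\bibitem{MR05} R.~Mikulevicius and B.~L.~Rozovskii, \emph{Global $L_2$-solutions of stochastic Navier--Stokes equations}, Ann. Probab. 33 (2005), 137--176.

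\bibitem{PSZZ} T.~Pan, S.~Shang, J.~Zhai and T.~Zhang, \emph{Large deviations of fully local monotone stochastic partial differential equations driven by gradient-dependent noise}, arXiv:2212.10282.

\bibitem{RZ12} M.~R\"ockner and T.~Zhang, \emph{Stochastic 3D tamed Navier--Stokes equations: existence, uniqueness and small time large deviation principles}, J. Differential Equations 252 (2012), 716--744.

\bibitem{T25} E.~Theewis, \emph{Large deviations for stochastic evolution equations beyond the coercive case}, arXiv:2512.19501.

\bibitem{TV24} E.~Theewis and M.~Veraar, \emph{Large deviations for stochastic evolution equations in the critical variational setting}, arXiv:2402.16622.

\bibitem{V67} S.~R.~S.~Varadhan, \emph{Diffusion processes in a small time interval}, Comm. Pure Appl. Math. 20 (1967), 659--685.

\bibitem{XZ09} T.~Xu and T.~Zhang, \emph{On the small time asymptotics of the two-dimensional stochastic Navier--Stokes equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 1002--1019.

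\bibitem{Z00} T.~S.~Zhang, \emph{On the small time asymptotics of diffusion processes on Hilbert spaces}, Ann. Probab. 28 (2000), 537--557.

\end{thebibliography}

\end{document}
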